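\documentclass[reqno,12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\ppi}{{\boldsymbol{\pi}}}
\newcommand{\ssigma}{{\boldsymbol{\sigma}}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sfd}{\mathsf{d}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\lipa}{\operatorname{lip}_a}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\wBV}{w\text{-}BV}
\newcommand{\cK}{\mathcal{K}}
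\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}

\title{Equivalence of Sobolev and BV spaces on metric measure spaces via separation and couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that, on a complete and separable metric measure space, the Sobolev and $BV$ spaces defined by derivations, by relaxation and by test plans coincide, together with their minimal gradients and total variations. One construction, based on the Hahn--Banach theorem and on Strassen's theorem on couplings, serves for both kinds of space.
\end{abstract}

\section*{Introduction}

A Sobolev function on a metric measure space $(X,\sfd,\mm)$ can be described as a limit of more regular functions \cite{Cheeger,AGS}, or through its behaviour along almost every curve \cite{Shan,AGS}. The same two descriptions exist for $BV$ functions \cite{Miranda,ADM}. Di Marino \cite{DM} added a third one, an integration by parts formula against derivations, and proved that
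\[
W^{1,p}_*=W^{1,p}=W^{1,p}_w\quad(1<p<\infty),\qquad BV_*=BV=\wBV,
\]
with equality of the minimal gradients and of the total variation measures. Here $*$ stands for relaxation and $w$ for test plans. We give a new proof of these statements in the same generality (Theorems \ref{thm:sob} and \ref{thm:bv}).

The difficulty is to produce Lipschitz approximations. In \cite{DM} this is done by quoting the main theorems of \cite{AGS} and \cite{ADM}, which rest on the gradient flow of the relaxed energy, on the Hopf--Lax semigroup and on the lifting of absolutely continuous curves of measures. Other routes have been found since. For $p>1$, Savar\'e \cite{Savare} uses a minimax principle and two representations of the dual Cheeger energy. Lu\v{c}i\'c and Pasqualetto \cite{LP} have a shorter duality proof: they embed $X$ in a Banach space, project to finite dimensions, apply Smirnov's decomposition of normal currents \cite{Smirnov} and pass to the limit. Both work with plans with barycenter, which are related to test plans by the results of \cite{ADS}. Eriksson-Bique \cite{EB} approximates Newtonian functions directly by means of discrete paths; test plans are reached from there through the duality between modulus and plans \cite{AILP1}. For $BV$, the recent treatment \cite{APS} refines the method of \cite{ADM}.

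Our argument is as follows. By the Hahn--Banach theorem, an obstruction to Lipschitz approximation is a pair of functions $h$ and $w\geq0$ such that
\begin{equation}\label{eq:dual}
\int_X u\,h\,\d\mm\leq\int_X w\,\lipa u\,\d\mm\qquad\text{for all bounded Lipschitz }u .
\end{equation}
To such a pair we attach the explicit densities
\begin{equation}\label{eq:rho}
\rho_t=\frac w\ep+(1-t)h^-+t\,h^+,\qquad t\in[0,1].
\end{equation}
The motivation comes from $\R^n$, where \eqref{eq:dual} says that $h=-\div\mathbf v$ with $|\mathbf v|\leq w$, so that $\rho_t$ is transported by the velocity $\mathbf v/\rho_t$, of size at most $\ep$. In a metric space no vector field is needed. Testing \eqref{eq:dual} with a function of the distance from a set shows that the $\rho_t$-mass of a neighbourhood growing at speed $\ep$ cannot decrease. This is the hypothesis of Strassen's theorem, the version for measures of Hall's marriage theorem. Hence the $\rho_t\mm$ are the marginals of a measure on $\ep$-Lipschitz curves, and integrating along these curves removes the obstruction.

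Apart from Strassen's theorem, which concerns two measures and involves no curves, we use only basic measure theory and functional analysis. No gradient flow, Hamilton--Jacobi equation, current or modulus of curve families enters the proof, and no result on metric Sobolev or $BV$ spaces is assumed. The existence of the minimal gradients and total variations, and the fact that the relaxed total variation is a measure, are obtained along the way.

Several ideas are borrowed. Convex duality is applied to this problem in \cite{Savare,LP}, the latter following \cite{BBS}; see also \cite{PT,AILP2}. Linear interpolation of densities goes back to Moser and to Dacorogna and Moser, and was used to decompose Euclidean flows in \cite{Sant}. The monotonicity computation is an elementary relative of Kuwada's lemma \cite{Kuwada,AGS}, and gluing couplings along dyadic times is Lisini's method \cite{Lisini}. The time change of Lemma \ref{lem:time} is a variant of one in \cite{ADS}. The easy inclusions follow \cite{DM,ADM}, with proofs included. What we have not found in the literature is Proposition \ref{prop:plan}, which passes directly from \eqref{eq:dual} to a measure on curves by means of \eqref{eq:rho}.

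Section \ref{sec:der} recalls derivations, Section \ref{sec:sob} contains the main construction and the Sobolev case, and Section \ref{sec:bv} applies the same construction to $BV$.

\section{Sobolev spaces through derivations}\label{sec:der}

Throughout, $(X,\sfd)$ is complete and separable, and $\mm$ is a nonnegative Borel measure, finite on bounded sets. The exponents $p\in[1,\infty)$ and $q\in(1,\infty]$ are conjugate, and elements of $L^p=L^p(X,\mm)$ are represented by real-valued Borel functions. We write $\cM(X)$ for the finite signed Borel measures, $\Lip_b$ for the bounded Lipschitz functions and $\Lip_0$ for those with bounded support. The asymptotic Lipschitz constant $\lipa u(x)=\inf_{r>0}\Lip(u|_{B_r(x)})$ is a seminorm in $u$, and
\[
\lipa(uv)\leq|u|\lipa v+|v|\lipa u,\qquad \lipa(\psi\circ u)\leq|\psi'(u)|\lipa u\quad(\psi\in C^1(\R)).
\]
An absolutely continuous curve $\gamma:[0,1]\to X$ has a metric speed $|\dot\gamma_t|$, and $|(u\circ\gamma)'(t)|\leq\lipa u(\gamma_t)|\dot\gamma_t|$ for a.e.\ $t$. We set $\int_\gamma g=\int_0^1g(\gamma_t)|\dot\gamma_t|\,\d t$ and $\e_t(\gamma)=\gamma_t$.

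\subsection{Derivations and plans}

\begin{definition}[\cite{DM}]
A \emph{derivation} is a linear map $\bb:\Lip_0\to L^0(X,\mm)$ such that
\begin{itemize}
\item[(i)] $\bb(uv)=u\,\bb(v)+v\,\bb(u)$ for all $u,v\in\Lip_0$;
\item[(ii)] for some measurable $k\geq0$ we have $|\bb(u)|\leq k\lipa u$ a.e., for every $u\in\Lip_0$.
\end{itemize}
The least such $k$ is $|\bb|$. The space $\Der^q$ consists of the derivations with $|\bb|\in L^q$, and is normed by $\||\bb|\|_q$. An element $\bb\in\Der^q$ belongs to $\Der^{q,q}$ if there is a function $\div\bb\in L^q$ with $\int\bb(u)\,\d\mm=-\int u\div\bb\,\d\mm$ for all $u\in\Lip_0$.
\end{definition}

By (ii), $\bb(u)=\bb(v)$ a.e.\ on any open set where $u=v$, so $\bb$ extends to $\Lip_b$, keeping (i) and (ii). If $\bb\in\Der^{q,q}$ and $\varphi\in\Lip_b$, integrating $\varphi\,\bb(u)=\bb(\varphi u)-u\,\bb(\varphi)$ shows that $\varphi\bb\in\Der^{q,q}$, with divergence $\varphi\div\bb+\bb(\varphi)$.

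A \emph{plan} is a finite nonnegative Borel measure $\ppi$ on $C([0,1],X)$, concentrated on absolutely continuous curves. Its \emph{barycenter} is the measure $\beta_\ppi$ on $X$ given by $\int\varphi\,\d\beta_\ppi=\int\!\int_\gamma\varphi\,\d\ppi$ for Borel $\varphi\geq0$. As observed in \cite{DM}, plans induce derivations.

\begin{lemma}\label{lem:bpi}
Let $\ppi$ be a plan with $\beta_\ppi\leq k\mm$ and $(\e_i)_\sharp\ppi=\rho_i\mm$ for $i=0,1$, where $k,\rho_0,\rho_1\in L^q$. Then there is $\bb_\ppi\in\Der^{q,q}$ with $|\bb_\ppi|\leq k$ and $\div\bb_\ppi=\rho_0-\rho_1$.
\end{lemma}

\begin{proof}
For $u\in\Lip_0$, push the finite signed measure $(u\circ\gamma)'(t)\,\d t\,\d\ppi(\gamma)$ forward by $(\gamma,t)\mapsto\gamma_t$. The image is dominated by $\lipa u\,\beta_\ppi\leq k\lipa u\,\mm$; call $\bb_\ppi(u)$ its density. Linearity and the Leibniz rule are inherited from the derivative in $t$, and
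\[
\int\bb_\ppi(u)\,\d\mm=\int\bigl(u(\gamma_1)-u(\gamma_0)\bigr)\,\d\ppi=\int u\,(\rho_1-\rho_0)\,\d\mm.\qedhere
\]
\end{proof}

\subsection{Definition by integration by parts}

\begin{definition}[\cite{DM}]\label{def:W}
Let $1<p<\infty$. The space $W^{1,p}$ consists of those $f\in L^p$ that admit a linear map $L_f:\Der^{q,q}\to L^1$, continuous for the norm of $\Der^q$, such that
\[
\int L_f(\bb)\,\d\mm=-\int f\div\bb\,\d\mm,\qquad L_f(\varphi\bb)=\varphi L_f(\bb)\qquad(\bb\in\Der^{q,q},\ \varphi\in\Lip_b).
\]
The a.e.\ least $g\geq0$ in $L^p$ with $|L_f(\bb)|\leq g|\bb|$ for all $\bb\in\Der^{q,q}$ is called $|\nabla f|_p$.
\end{definition}

The map $L_f$ is unique, because $\int\varphi L_f(\bb)\,\d\mm=-\int f\div(\varphi\bb)\,\d\mm$ for all $\varphi\in\Lip_b$. The existence of $|\nabla f|_p$ is part of Theorem \ref{thm:sob}. The next lemma will provide $L_f$ both for Sobolev and for $BV$ functions.

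\begin{lemma}\label{lem:limit}
Let $1\leq p<\infty$, $f_n\in\Lip_0$ and $f_n\to f$ in $L^p$. Suppose that for every $\bb\in\Der^q$ there is a finite measure $\lambda_{\bb}\geq0$ such that
\[
\limsup_{n\to\infty}\int\varphi\,|\bb|\lipa f_n\,\d\mm\leq\int\varphi\,\d\lambda_{\bb}\qquad\text{whenever }0\leq\varphi\in C_b(X).
\]
Then there is a $C_b(X)$-linear map $L:\Der^q\to\cM(X)$ with $|L(\bb)|\leq\lambda_{\bb}$, and with $L(\bb)(X)=-\int f\div\bb\,\d\mm$ for $\bb\in\Der^{q,q}$.
\end{lemma}

\begin{proof}
Fix a free ultrafilter $\mathcal U$ on $\mathbb N$ and put $\Lambda_{\bb}(\varphi)=\lim_{\mathcal U}\int\varphi\,\bb(f_n)\,\d\mm$ for $\varphi\in C_b(X)$. Since $|\Lambda_{\bb}(\varphi)|\leq\|\varphi\|_{L^1(\lambda_{\bb})}$, the duality of $L^1(\lambda_{\bb})$ and $L^\infty(\lambda_{\bb})$ represents $\Lambda_{\bb}$ by a measure $L(\bb)$ with $|L(\bb)|\leq\lambda_{\bb}$. A measure is determined by its action on $C_b(X)$, the functional $\Lambda_{\bb}$ is linear in $\bb$, and $\Lambda_{\psi\bb}(\varphi)=\Lambda_{\bb}(\psi\varphi)$. Hence $L$ is $C_b(X)$-linear. The last assertion is the case $\varphi=1$.
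\end{proof}

\section{Equivalence with the relaxed and weak definitions}\label{sec:sob}

In this section $1<p<\infty$, except in Lemma \ref{lem:sep} and Proposition \ref{prop:plan}, where $p=1$ is allowed. The next two definitions come from \cite{AGS} and are stated in the form used in \cite{DM}.

\begin{definition}[Relaxation]\label{def:rel}
A function $f\in L^p$ is in $W^{1,p}_*$ if there are $f_n\in\Lip_0$ and $g\in L^p$ with $f_n\to f$ and $\lipa f_n\to g$ in $L^p$. Among these $g$, the one of least norm is $|\nabla f|_{p,*}$.
\end{definition}

\begin{definition}[Test plans]
A \emph{$q$-test plan} is a plan $\ppi$ of mass $1$ such that $\iint_0^1|\dot\gamma_t|^q\,\d t\,\d\ppi<\infty$ and $(\e_t)_\sharp\ppi\leq C\mm$ for all $t$ and some constant $C$; the least one is $C(\ppi)$. A nonnegative $g\in L^p$ is a \emph{$p$-weak upper gradient} of $f\in L^p$ if, for every $q$-test plan $\ppi$,
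\begin{equation}\label{eq:ug}
|f(\gamma_1)-f(\gamma_0)|\leq\int_\gamma g
\end{equation}
for $\ppi$-a.e.\ $\gamma$. If there is such a $g$ we write $f\in W^{1,p}_w$, and the a.e.\ least one is $|\nabla f|_{p,w}$.
\end{definition}

For a $q$-test plan and $\varphi\geq0$, H\"older's inequality gives
\begin{equation}\label{eq:bar}
\int\!\!\int_\gamma\varphi\,\d\ppi\leq C(\ppi)^{1/p}\Bigl(\iint_0^1|\dot\gamma_t|^q\,\d t\,\d\ppi\Bigr)^{1/q}\|\varphi\|_p .
\end{equation}
Thus $\beta_\ppi$ has a density in $L^q$, and the right side of \eqref{eq:ug} is finite for $\ppi$-a.e.\ $\gamma$.

\begin{theorem}\label{thm:sob}
For $1<p<\infty$ we have $W^{1,p}_*=W^{1,p}=W^{1,p}_w$. For every $f$ in this space the three minimal gradients exist, and $|\nabla f|_{p,*}=|\nabla f|_p=|\nabla f|_{p,w}$ $\mm$-a.e.
\end{theorem}

We shall compare all upper bounds for the gradient, rather than the minimal ones. Let $\cK$ be the closure in $L^p\times L^p$ of $\{(u,G):u\in\Lip_0,\ G\geq\lipa u\}$. It is convex, hence weakly closed. For $f\in L^p$ consider three sets of nonnegative functions $g\in L^p$:
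\begin{itemize}
\item $g\in\cR(f)$ if $(f,g)\in\cK$, that is, if there are $f_n\in\Lip_0$ with
\begin{equation}\label{eq:R}
\|f_n-f\|_p+\|(\lipa f_n-g)^+\|_p\to0;
\end{equation}
\item $g\in\cD(f)$ if $f\in W^{1,p}$ and $|L_f(\bb)|\leq g|\bb|$ for all $\bb\in\Der^{q,q}$;
\item $g\in\cW(f)$ if $g$ is a $p$-weak upper gradient of $f$.
\end{itemize}

\subsection{\texorpdfstring{$\cR(f)\subseteq\cD(f)\subseteq\cW(f)$}{From relaxation to derivations to test plans}}\label{ss:easy}

Let $g\in\cR(f)$. Lemma \ref{lem:limit} applies to a sequence as in \eqref{eq:R}, with $\lambda_{\bb}=g|\bb|\mm$. The density $L_f(\bb)$ of $L(\bb)$ satisfies $|L_f(\bb)|\leq g|\bb|$, so $L_f$ is continuous by H\"older's inequality, and $g\in\cD(f)$.

Let $g\in\cD(f)$ and let $\ppi$ be a $q$-test plan. The densities of $(\e_i)_\sharp\ppi$ lie in $L^1\cap L^\infty$, so Lemma \ref{lem:bpi} applies with $k$ the density of $\beta_\ppi$. It gives
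\[
\Bigl|\int\bigl(f(\gamma_1)-f(\gamma_0)\bigr)\,\d\ppi\Bigr|=\Bigl|\int L_f(\bb_\ppi)\,\d\mm\Bigr|\leq\int gk\,\d\mm=\int\!\!\int_\gamma g\,\d\ppi .
\]
The normalized restriction of $\ppi$ to any Borel set of positive measure is again a $q$-test plan, and obeys the same inequality. Therefore \eqref{eq:ug} holds $\ppi$-a.e., and $g\in\cW(f)$.

\subsection{\texorpdfstring{$\cW(f)\subseteq\cR(f)$}{From test plans to relaxation}}\label{ss:hard}

Call $(h,w)\in L^q\times L^q$ a \emph{dual pair} if $h$ and $w$ vanish outside a bounded set, $w\geq0$, and \eqref{eq:dual} holds. In particular $h,w\in L^1$.

\begin{lemma}[Separation]\label{lem:sep}
Let $1\leq p<\infty$, $f\in L^p$, and let $\cG\subseteq L^p$ be a nonempty convex set of nonnegative functions. Suppose that
\begin{equation}\label{eq:test}
\int fh\,\d\mm\leq\sup_{g\in\cG}\int gw\,\d\mm\qquad\text{for every dual pair }(h,w).
\end{equation}
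Then there are $f_n\in\Lip_0$ and $g_n\in\cG$ with $\|f_n-f\|_p+\|(\lipa f_n-g_n)^+\|_p\to0$.
\end{lemma}

\begin{proof}
Given $\eta>0$, choose an $\eta$-Lipschitz $\chi:X\to[0,1]$ with bounded support $B$ and $\|(1-\chi)f\|_p\leq\eta$. We claim that $0$ is in the closure of the convex set
\[
\bigl\{(u-f,\,G-g):\ u\in\Lip_b,\ G\in L^p(B),\ G\geq\lipa u\text{ on }B,\ g\in\cG\bigr\}\subseteq L^p(B)\times L^p(B).
\]
Otherwise the Hahn--Banach theorem gives $c>0$ and $h,w\in L^q$, vanishing outside $B$, with
\[
\int_B(uh-Gw)\,\d\mm+c\leq\int_B(fh-gw)\,\d\mm
\]
for all such $u,G,g$. The pairs $(u,G)$ form a cone, so the integral on the left is never positive. The choices $u=0$ and $G=\lipa u$ show respectively that $w\geq0$ and that \eqref{eq:dual} holds. The choice $(u,G)=(0,0)$ then contradicts \eqref{eq:test}.

So there are $u,G,g$ with $\|u-f\|_{L^p(B)}\leq\eta$ and $\|G-g\|_{L^p(B)}\leq\eta$. The function $\chi u\in\Lip_0$ satisfies $\|\chi u-f\|_p\leq2\eta$ and $\lipa(\chi u)\leq\mathbf 1_B(G+\eta|u|)$. Hence $\|(\lipa(\chi u)-g)^+\|_p\leq\eta+\eta(\|f\|_p+\eta)$, and $\eta$ is arbitrary.
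\end{proof}

To verify \eqref{eq:test} we turn a dual pair into a plan. We use the following classical result \cite[Theorem 11]{Strassen}; see also \cite[Section 11.6]{Dudley}.

\medskip
\noindent\textbf{Strassen's theorem.} \emph{Let $\mu,\nu$ be Borel probability measures on a complete separable metric space $X$, and let $r\geq0$. If $\mu(A)\leq\nu(\{\sfd(\cdot,A)\leq r\})$ for every nonempty closed set $A$, then there is a probability measure on $X\times X$ with marginals $\mu$ and $\nu$ that is concentrated on $\{(x,y):\sfd(x,y)\leq r\}$.}

\begin{proposition}\label{prop:plan}
Let $1<q\leq\infty$, let $(h,w)$ be a dual pair and let $\ep>0$. There is a plan $\ppi$, concentrated on $\ep$-Lipschitz curves, such that
\[
(\e_t)_\sharp\ppi=\mu_t:=\Bigl(\frac w\ep+(1-t)h^-+t\,h^+\Bigr)\mm\qquad\text{for all }t\in[0,1].
\]
\end{proposition}

\begin{proof}
Taking $u=\pm1$ in \eqref{eq:dual} gives $\int h\,\d\mm=0$, so all the $\mu_t$ have the same mass. If it is zero, take $\ppi=0$. Otherwise, multiplying $(h,w)$ by a constant, assume that it is $1$.

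Fix a nonempty closed set $A$, times $s<t$ and $\delta>0$. Take a nonincreasing $\psi\in C^1(\R)$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[\delta,\infty)$, and put
\[
u_r(x)=\psi\bigl(\sfd(x,A)-\ep(r-s)\bigr).
\]
The chain rule gives $\partial_ru_r\geq\ep\lipa u_r$. Since $\ep\mu_r\geq w\mm$, inequality \eqref{eq:dual} for $-u_r$ yields
\[
\frac{\d}{\d r}\int u_r\,\d\mu_r=\int\partial_ru_r\,\d\mu_r+\int u_rh\,\d\mm\geq\int w\lipa u_r\,\d\mm+\int u_rh\,\d\mm\geq0 .
\]
We may differentiate under the integral because $\psi,\psi'$ are bounded and $h,w\in L^1$. Thus
\[
\mu_s(A)\leq\int u_s\,\d\mu_s\leq\int u_t\,\d\mu_t\leq\mu_t\bigl(\{\sfd(\cdot,A)\leq\ep(t-s)+\delta\}\bigr).
\]
Let $\delta\downarrow0$. By Strassen's theorem, $\mu_s$ and $\mu_t$ have a coupling concentrated on $\{\sfd\leq\ep(t-s)\}$.

Let $D_n=[0,1]\cap2^{-n}\mathbb Z$ and $D=\bigcup_nD_n$. The probability measures on the countable product $X^D$ whose $t$-th marginal is $\mu_t$ for all $t\in D$ form a weakly closed set. It is tight, because each $\mu_t$ is, and hence compact by Prokhorov's theorem. Let $\Pi_n$ be the subset of those concentrated on the closed set
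\[
\{x\in X^D:\ \sfd(x_s,x_t)\leq\ep|t-s|\text{ for all }s,t\in D_n\}.
\]
The sets $\Pi_n$ are closed and decreasing. They are nonempty: glue the couplings between consecutive times of $D_n$ into a Markov chain, and let the other coordinates be independent. So there is a measure in $\bigcap_n\Pi_n$, and it is concentrated on $\ep$-Lipschitz maps $D\to X$. As $X$ is complete, each such map extends to an $\ep$-Lipschitz curve on $[0,1]$, which depends continuously on the map. The image measure $\ppi$ satisfies $(\e_t)_\sharp\ppi=\mu_t$ for $t\in D$, and then for all $t$, both sides being weakly continuous in $t$.
\end{proof}

From the formula for $\mu_t$ we read that this plan satisfies, for all $f\in L^p$ and $s,t\in[0,1]$,
\begin{equation}\label{eq:plan}
\int\bigl(f(\gamma_t)-f(\gamma_s)\bigr)\,\d\ppi=(t-s)\int fh\,\d\mm,\qquad \ep\,(\e_t)_\sharp\ppi\leq(w+\ep|h|)\,\mm .
\end{equation}
In particular $\beta_\ppi\leq(w+\ep|h|)\mm$, and Lemma \ref{lem:bpi} gives a derivation
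\begin{equation}\label{eq:der}
\bb_\ppi\in\Der^{q,q},\qquad\div\bb_\ppi=-h,\qquad|\bb_\ppi|\leq w+\ep|h|.
\end{equation}

When $q=\infty$ both the speed and the marginal densities of $\ppi$ are bounded, and nothing more will be needed. When $q<\infty$ the speed is bounded and the densities are in $L^q$, whereas test plans require the opposite. We fix this by running faster where the density is large.

\begin{lemma}[Time change]\label{lem:time}
Let $g\in\cW(f)$. Let $\ppi$ be a plan concentrated on $1$-Lipschitz curves, with $(\e_t)_\sharp\ppi\leq\rho\mm$ for all $t$, where $0\leq\rho\in L^1\cap L^q$. Then for a.e.\ pair $s<t$ in $[0,1]$
\begin{equation}\label{eq:st}
|f(\gamma_t)-f(\gamma_s)|\leq\int_s^tg(\gamma_r)|\dot\gamma_r|\,\d r\qquad\text{for $\ppi$-a.e. }\gamma.
\end{equation}
\end{lemma}

\begin{proof}
Assume $\ppi\neq0$ and put $v=1+\rho$. The map $t\mapsto\int_0^t\d r/v(\gamma_r)$ is an increasing homeomorphism of $[0,1]$ onto an interval $[0,\ell_\gamma]$, with $0<\ell_\gamma\leq1$. It is jointly Borel in $(\gamma,t)$, and by monotonicity so is its inverse $\tau_\gamma$. By construction,
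\begin{equation}\label{eq:cv}
\tau_\gamma\text{ pushes Lebesgue measure on $[0,\ell_\gamma]$ forward to }\frac{\d t}{v(\gamma_t)}.
\end{equation}
Writing $\tilde\gamma=\gamma\circ\tau_\gamma$, we deduce $\tau_\gamma(b)-\tau_\gamma(a)=\int_a^bv(\tilde\gamma_c)\,\d c$. Hence, for $0\leq a<b\leq\ell_\gamma$, the curve
\[
\gamma^{a,b}_r=\tilde\gamma_{(1-r)a+rb},\qquad r\in[0,1],
\]
is an absolutely continuous reparametrization of $\gamma|_{[\tau_\gamma(a),\tau_\gamma(b)]}$ with speed at most $v(\gamma^{a,b}_r)$.

Let $\ssigma$ be the image of $\mathbf 1_{\{0\leq a<b\leq\ell_\gamma\}}\,\d a\,\d b\,\d\ppi(\gamma)$ under $(\gamma,a,b)\mapsto\gamma^{a,b}$. Fix $r$, and use $c=(1-r)a+rb$ as a variable in place of $b$ if $r\geq1/2$, and in place of $a$ otherwise. By \eqref{eq:cv}, for Borel $\varphi\geq0$,
\[
\int\varphi\,\d(\e_r)_\sharp\ssigma\leq2\int\!\!\int_0^{\ell_\gamma}\varphi(\tilde\gamma_c)\,\d c\,\d\ppi=2\int\!\!\int_0^1\frac{\varphi(\gamma_t)}{v(\gamma_t)}\,\d t\,\d\ppi\leq2\int\frac{\varphi\rho}{1+\rho}\,\d\mm .
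\]
So $(\e_r)_\sharp\ssigma\leq2\mm$, and the choice $\varphi=v^q$ bounds $\iint_0^1|\dot\gamma_r|^q\,\d r\,\d\ssigma$ by $2\int(1+\rho)^{q-1}\rho\,\d\mm<\infty$. Thus $\ssigma$ is a multiple of a $q$-test plan, and \eqref{eq:ug} holds $\ssigma$-a.e. This is the inequality in \eqref{eq:st} with $s=\tau_\gamma(a)$ and $t=\tau_\gamma(b)$, for a.e.\ $(\gamma,a,b)$. Since $\d t/v(\gamma_t)$ has the same null sets as $\d t$, we conclude by \eqref{eq:cv} and Fubini's theorem.
\end{proof}

Now let $g\in\cW(f)$. Given a dual pair $(h,w)$ and $\ep\in(0,1]$, take $\ppi$ from Proposition \ref{prop:plan}. Lemma \ref{lem:time}, with $\rho=w/\ep+|h|$, provides $s<t$ for which \eqref{eq:st} holds. By \eqref{eq:plan},
\[
\int fh\,\d\mm\leq\frac{\ep}{t-s}\int\!\!\int_s^tg(\gamma_r)\,\d r\,\d\ppi\leq\int g\,(w+\ep|h|)\,\d\mm .
\]
Letting $\ep\downarrow0$ we get \eqref{eq:test} for $\cG=\{g\}$, and Lemma \ref{lem:sep} gives $g\in\cR(f)$.

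\subsection{\texorpdfstring{$W^{1,p}_*=W^{1,p}=W^{1,p}_w$}{Equality of the three spaces}}

\begin{proof}[Proof of Theorem \ref{thm:sob}]
We have shown that $\cR(f)=\cD(f)=\cW(f)$ for all $f\in L^p$. By definition this set is nonempty if $f\in W^{1,p}_*$ or $f\in W^{1,p}_w$. If $f\in W^{1,p}$, then for every dual pair \eqref{eq:der} gives
\[
\int fh\,\d\mm=\int L_f(\bb_\ppi)\,\d\mm\leq\|L_f\|\,\bigl\|w+\ep|h|\bigr\|_q .
\]
Letting $\ep\downarrow0$ we get \eqref{eq:test} for $\cG=\{g\geq0:\|g\|_p\leq\|L_f\|\}$. Lemma \ref{lem:sep} yields $f_n\to f$ with $\lipa f_n$ bounded in $L^p$. Any weak limit point of $\lipa f_n$ lies in $\cR(f)$, which is thus nonempty in this case too.

Conversely, let $\cR(f)\neq\emptyset$. Being closed and convex, this set has an element $g_0$ of least norm. Being equal to $\cD(f)$, it is stable under pointwise minima, so $g_0$ is its a.e.\ least element. Hence $f\in W^{1,p}\cap W^{1,p}_w$ and $g_0=|\nabla f|_p=|\nabla f|_{p,w}$.

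Finally take $f_n$ as in \eqref{eq:R} for $g_0$. Every weak limit point of $\lipa f_n$ is at most $g_0$ and lies in $\cR(f)$, so $\lipa f_n\rightharpoonup g_0$. As $\limsup_n\|\lipa f_n\|_p\leq\|g_0\|_p$, the convergence is strong by uniform convexity. So $f\in W^{1,p}_*$, and $g_0=|\nabla f|_{p,*}$ because every $g$ in Definition \ref{def:rel} lies in $\cR(f)$.
\end{proof}

\begin{remark}[Cheeger's and Newtonian spaces]
The identifications with the spaces of \cite{Cheeger,Shan}, noted in \cite{DM}, now follow by the usual arguments. Cheeger relaxes pairs $(u,G)\in L^p\times L^p$ for which \eqref{eq:ug} holds on all rectifiable curves. They include the pairs $(u,\lipa u)$ with $u\in\Lip_0$, and they lie in $\cK$ by Section \ref{ss:hard}. So his relaxation gives the same space and minimal gradient.

In \cite{Shan} one asks that some representative of $f$ satisfy \eqref{eq:ug} on all nonconstant rectifiable curves with $\int_\gamma k<\infty$, for some $p$-integrable Borel $k:X\to[0,\infty]$. By \eqref{eq:bar} this implies $g\in\cW(f)$. Conversely, for $g=|\nabla f|_{p,*}$ choose $f_n\in\Lip_0$ with $\sum_n(\|f_n-f\|_p+\|\lipa f_n-g\|_p)<\infty$. Let $k=g+\sum_n|\lipa f_n-g|$, redefined as $\infty$ on the null set where $f_n$ has no finite limit. On a nonconstant curve with $\int_\gamma k<\infty$, parametrized by length, the $f_n$ are equicontinuous and converge a.e., hence everywhere. Moreover $\int_\gamma\lipa f_n\to\int_\gamma g$. So $\lim_nf_n$ satisfies \eqref{eq:ug} on that curve.
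\end{remark}

\section{\texorpdfstring{$BV$}{BV} space through derivations}\label{sec:bv}

Now $p=1$ and $q=\infty$. For $\bb\in\Der^\infty$ let $|\bb|^*(x)=\inf_{r>0}\||\bb|\|_{L^\infty(B_r(x))}$ be the upper semicontinuous envelope of $|\bb|$. It is bounded, and $|\bb|\leq|\bb|^*$ $\mm$-a.e.

\begin{definition}[\cite{DM}]
The space $BV$ consists of those $f\in L^1$ that admit a continuous $C_b(X)$-linear map $L_f:\Der^\infty\to\cM(X)$ with $L_f(\bb)(X)=-\int f\div\bb\,\d\mm$ for all $\bb\in\Der^{\infty,\infty}$. We call a finite measure $\nu\geq0$ \emph{admissible} if
\[
L_f(\bb)(B)\leq\int_B|\bb|^*\,\d\nu\qquad\text{for all Borel sets $B$ and all }\bb\in\Der^{\infty,\infty}.
\]
The least admissible measure is $|Df|$.
\end{definition}

As after Definition \ref{def:W}, $L_f$ is uniquely determined on $\Der^{\infty,\infty}$. The existence of $|Df|$ is part of Theorem \ref{thm:bv}.

\subsection{Equivalence of the three \texorpdfstring{$BV$}{BV} spaces}

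The other two definitions are those of \cite{Miranda,ADM}. The slope of $u$ is $\lip u(x)=\limsup_{y\to x}|u(y)-u(x)|/\sfd(x,y)$, and is $0$ at isolated points; thus $\lip u\leq\lipa u$.

\begin{definition}[Relaxation]
For $f\in L^1$ and $A\subseteq X$ open, set
\[
|Df|_*(A)=\inf\Bigl\{\liminf_{n\to\infty}\int_A\lip u_n\,\d\mm:\ u_n\text{ locally Lipschitz in }A,\ u_n\to f\text{ in }L^1(A)\Bigr\}.
\]
We write $f\in BV_*$ if $|Df|_*(X)<\infty$.
\end{definition}

The proofs below are unchanged if $\lip$ is replaced by $\lipa$ in this definition.

\begin{definition}[Test plans]
An \emph{$\infty$-test plan} is a plan $\ppi$ of mass $1$ for which $C(\ppi)$ and $\Lip(\ppi):=\|\Lip(\gamma)\|_{L^\infty(\ppi)}$ are finite. A function $f\in L^1$ is in $\wBV$ if there is a finite measure $\nu\geq0$ such that, for every $\infty$-test plan $\ppi$:
\begin{itemize}
\item[(i)] $f\circ\gamma\in BV(0,1)$ and $|f(\gamma_1)-f(\gamma_0)|\leq|D(f\circ\gamma)|(0,1)$ for $\ppi$-a.e.\ $\gamma$;
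\item[(ii)] $\int\gamma_\sharp|D(f\circ\gamma)|\,\d\ppi\leq C(\ppi)\Lip(\ppi)\,\nu$ as measures on $X$.
\end{itemize}
The least such $\nu$ is $|Df|_w$.
\end{definition}

The first lemma is the easy inclusion of \cite{ADM}.

\begin{lemma}\label{lem:lsc}
If $f\in BV_*$, then $f\in\wBV$ and $|Df|_w(A)\leq|Df|_*(A)$ for all open $A$.
\end{lemma}

\begin{proof}
Let $\ppi$ be an $\infty$-test plan. We may assume $M:=C(\ppi)\Lip(\ppi)>0$, since otherwise its curves are constant. Let $u_n$ be as in the definition of $|Df|_*(A)$, and pass to a subsequence that realizes the lower limit and satisfies $\sum_n\|u_n-f\|_{L^1(A)}<\infty$. Put $I_\gamma=\{t\in(0,1):\gamma_t\in A\}$. Since $(\e_t)_\sharp\ppi\leq C(\ppi)\mm$, we have $u_n\circ\gamma\to f\circ\gamma$ in $L^1(I_\gamma)$ for $\ppi$-a.e.\ $\gamma$. By lower semicontinuity of the variation in one variable and Fatou's lemma,
\[
\int|D(f\circ\gamma)|(I_\gamma)\,\d\ppi\leq\liminf_n\int\!\!\int_{I_\gamma}\lip u_n(\gamma_t)|\dot\gamma_t|\,\d t\,\d\ppi\leq M\liminf_n\int_A\lip u_n\,\d\mm .
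\]
For $A=X$ this shows that $f\circ\gamma\in BV(0,1)$ for $\ppi$-a.e.\ $\gamma$. In general it shows that the measure $\nu_\ppi=M^{-1}\int\gamma_\sharp|D(f\circ\gamma)|\,\d\ppi$ satisfies $\nu_\ppi(A)\leq|Df|_*(A)$.

Let $\nu$ be the least measure above all the $\nu_\ppi$. By inner regularity, $\nu(A)$ is the supremum of the finite sums $\sum_i\nu_{\ppi_i}(K_i)$, with $K_i\subseteq A$ compact and disjoint. The $K_i$ have disjoint open neighbourhoods $A_i\subseteq A$, and $\sum_i|Df|_*(A_i)\leq|Df|_*(A)$ by restriction of approximating sequences. Hence $\nu(A)\leq|Df|_*(A)$. In particular $\nu$ is finite, and (ii) holds.

It remains to check the inequality in (i). The map $t\mapsto f\circ\e_t$ is continuous from $[0,1]$ to $L^1(\ppi)$: this is clear for $f\in\Lip_0$, and follows in general by density, since $\|f\circ\e_t\|_{L^1(\ppi)}\leq C(\ppi)\|f\|_1$. By Fubini's theorem, for a.e.\ $t$ we have $|f(\gamma_{1-t})-f(\gamma_t)|\leq|D(f\circ\gamma)|(0,1)$ for $\ppi$-a.e.\ $\gamma$. Let $t\downarrow0$ along such times.
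\end{proof}

For $f\in L^1$, let $V(f)$ be the least $C\geq0$ such that $\int fh\,\d\mm\leq C\|w\|_\infty$ for all dual pairs, with $V(f)=\infty$ if there is none. If $V(f)<\infty$, Lemma \ref{lem:sep} applies to $\cG=\{g\geq0:\|g\|_1\leq V(f)\}$ and gives $f_n\in\Lip_0$ with
\begin{equation}\label{eq:V}
f_n\to f\text{ in }L^1,\qquad\limsup_{n\to\infty}\int\lipa f_n\,\d\mm\leq V(f).
\end{equation}

\begin{lemma}\label{lem:V}
If $f\in\wBV$, then $V(f)\leq|Df|_w(X)$. If $f\in BV$, then $V(f)\leq\|L_f\|$, and $V(f)\leq\nu(X)$ for every admissible $\nu$.
\end{lemma}

\begin{proof}
Let $(h,w)$ be a dual pair with $h\neq0$. Take $\ppi$ from Proposition \ref{prop:plan}, let $a>0$ be its mass, and put $M_\ep=\|w+\ep|h|\|_\infty$. By \eqref{eq:plan}, $\bar\ppi=\ppi/a$ is an $\infty$-test plan with $C(\bar\ppi)\Lip(\bar\ppi)\leq M_\ep/a$. So for $f\in\wBV$
\[
\int fh\,\d\mm=\int\bigl(f(\gamma_1)-f(\gamma_0)\bigr)\,\d\ppi\leq\int|D(f\circ\gamma)|(0,1)\,\d\ppi\leq M_\ep|Df|_w(X).
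\]
For $f\in BV$, \eqref{eq:der} gives $\int fh\,\d\mm=L_f(\bb_\ppi)(X)$, which is bounded both by $M_\ep\|L_f\|$ and by $M_\ep\nu(X)$. Now let $\ep\downarrow0$.
\end{proof}

\begin{theorem}\label{thm:bv}
We have $BV_*=BV=\wBV$. For every $f$ in this space the measure $|Df|$ exists, $|Df|=|Df|_w$, and $|Df|(A)=|Df|_*(A)$ for all open $A\subseteq X$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:V} and \eqref{eq:V}, both $BV$ and $\wBV$ are contained in $BV_*$. Let $f\in BV_*$. By Lemma \ref{lem:lsc}, $f\in\wBV$; put $\nu=|Df|_w$ and take $f_n$ as in \eqref{eq:V}. The two lemmas give
\[
\nu(A)\leq\liminf_n\int_A\lipa f_n\,\d\mm\quad(A\text{ open}),\qquad\limsup_n\int_X\lipa f_n\,\d\mm\leq V(f)\leq\nu(X).
\]
Hence $V(f)=\nu(X)$ and, by the portmanteau theorem,
\begin{equation}\label{eq:weak}
\lipa f_n\,\mm\rightharpoonup\nu\qquad\text{in duality with }C_b(X).
\end{equation}

\emph{Derivations.} For $0\leq\varphi\in C_b(X)$ and $\bb\in\Der^\infty$, the function $\varphi|\bb|^*$ is bounded and upper semicontinuous. By \eqref{eq:weak}, Lemma \ref{lem:limit} applies with $\lambda_{\bb}=|\bb|^*\nu$. Thus $f\in BV$ and $\nu$ is admissible. If $\nu'$ is admissible, so is $\nu\wedge\nu'$, as one sees by splitting $B$ along a Hahn decomposition of $\nu-\nu'$. Lemma \ref{lem:V} then gives $(\nu\wedge\nu')(X)\geq V(f)=\nu(X)$, which forces $\nu\leq\nu'$. So $\nu=|Df|$.

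\emph{Relaxation.} It remains to show that $|Df|_*(A)\leq\nu(A)$ for open $A$. We use a partition of unity, as in \cite{MS}. Choose nonnegative $\chi_j\in\Lip_0$, $j\geq1$, supported in $A$, whose sum is locally finite and equal to $1$ in $A$. For instance, fix $x_0\in X$ and take $\chi_j=\psi_j-\psi_{j-1}$, where
\[
\psi_j=\min\bigl\{1,\ (j\,\sfd(\cdot,X\setminus A)-1)^+,\ (j-\sfd(\cdot,x_0))^+\bigr\}
\]
and the middle term is omitted if $A=X$. Given $\eta>0$, by \eqref{eq:weak} there are $n_j$ with
\[
(1+\Lip(\chi_j))\|f_{n_j}-f\|_1\leq2^{-j}\eta,\qquad\int\chi_j\lipa f_{n_j}\,\d\mm\leq\int\chi_j\,\d\nu+2^{-j}\eta .
\]
The function $u=\sum_j\chi_jf_{n_j}$ is locally Lipschitz in $A$, and $\|u-f\|_{L^1(A)}\leq\eta$. For $x\in A$, write $u=c+\sum_j\chi_j(f_{n_j}-c)$ with the constant $c=f(x)$ to get
\[
\lipa u(x)\leq\sum_j\chi_j(x)\lipa f_{n_j}(x)+\sum_j\Lip(\chi_j)\,|f_{n_j}(x)-f(x)| .
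\]
Therefore $\int_A\lipa u\,\d\mm\leq\nu(A)+2\eta$, and letting $\eta\downarrow0$ completes the proof.
\end{proof}

\end{document}
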